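\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hyp}{\overline{\mathcal{H}yp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Graph formulas for marked Weierstrass points]{Graph formulas for marked Weierstrass points beyond compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed, symmetric graph formula on $\Mbar_{2,n}$ for the class of genus $2$ curves with $n$ marked Weierstrass points, for every $n$. It extends the compact type formula of Cavalieri and Tarasca by one explicit factor for each chain of rational curves over a nonseparating node. Cavalieri and Tarasca asked whether their expression could hold unchanged if it were summed over a suitable larger set of graphs. We prove that no symmetric choice works for $n=5$ or $n=6$. Our formula is a special case of one for marked fixed points on moduli spaces of curves with an involution, where both the curve and its quotient have arbitrary genus.
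\end{abstract}

\maketitle

Let $\Hyp_{2,n}\subset\Mbar_{2,n}$ be the closure of the locus of smooth curves whose marked points are all Weierstrass points. It has codimension $n$ for $n\le 6$ and is empty for $n\geq 7$. Its class is tautological \cite{FP} and, when nonzero, extremal among effective classes \cite{ChT}. Individual classes of this kind can be computed by localization \cite{FP} or by the algorithms of Schmitt and van Zelm \cite{SvZ}. One would like instead a \emph{graph formula}, in which a single rule assigns a decoration to every stable graph.

Cavalieri and Tarasca \cite{CT} found such a rule over curves of compact type. Let $G_{2,n}$ be the set of stable graphs of genus $2$ with $n$ legs, and let $G^{ct}_{2,n}$ be the subset of trees. With the notation recalled in \S\ref{sec:graphs}, set
\[
\Omega_\Gamma:=\prod_{i=1}^n(1+3\omega_i)\prod_{e\in E_2(\Gamma)}\frac{1}{\psi_e-(1+3\omega_e)}\;
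\sum_{j\ge0}j!\Bigg[\prod_{v}e^{-t\lambda}\prod_{(h,h')\in E_1(\Gamma)}\frac{1-e^{t(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg]_{t^j}
\]
and
\[
c(\Gamma):=\text{ the degree $n$ part of }\ \frac{(-1)^{h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Omega_\Gamma .
\]
By \cite[Theorem 1]{CT}, the sum of the $c(\Gamma)$ over $G^{ct}_{2,n}$ equals $[\Hyp_{2,n}]$ on $\M^{ct}_{2,n}$. For $n\le4$, \cite[Theorem 2]{CT} states the same equality on $\Mbar_{2,n}$, with the sum taken over a larger set $\widetilde G_{2,n}$. For $n=5,6$ the authors obtain expressions that are not symmetric in the markings, and they ask whether some definition of $\widetilde G_{2,n}$ makes the symmetric formula true for all $n\le 6$. Gheorghita and Tarasca \cite{GT} later found related formulas for incidence loci of pluricanonical divisors over curves with rational tails.

Here we find a symmetric formula on $\Mbar_{2,n}$ for all $n$, answer the question, and extend the formula to every genus.

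\subsection{The formula in genus $2$}
Forgetting the legs of $\Gamma\in G_{2,n}$ and stabilizing gives a graph $\Gamma_0\in G_{2,0}$. Each nonseparating edge of $\Gamma_0$ comes from a path $K$ in $\Gamma$, which we call a \emph{chain}. Let $v_1,\dots,v_k$ be its inner vertices, in order; they are rational, and $k\geq0$. Let $\psi_j^-$ and $\psi_j^+$ be the cotangent classes at the half-edges by which $K$ enters and leaves $v_j$. Define
\begin{equation}\label{eq:beta}
\beta_K(w):=-\sum_{s=1}^k m(v_s)\prod_{j\le s}\frac1{\psi_j^--w}\prod_{j\ge s}\frac1{\psi_j^+-w},
\end{equation}
where
\[
m(v):=\begin{cases}
0&\text{if $v$ is trivalent and carries a leg,}\\
2&\text{if $v$ is trivalent and its third edge leads to a trivalent vertex with two legs,}\\
1&\text{otherwise.}
\end{cases}
\]
The factor $\beta_K$ does not depend on the direction of $K$, and it vanishes if $k=0$.

\begin{thm}\label{thm:genus2}
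For every $n\ge1$, the class $[\Hyp_{2,n}]\in A^n(\Mbar_{2,n})$ is the degree $n$ part of
\[
\sum_{\Gamma\in G_{2,n}}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg(\Omega_\Gamma\prod_{K\text{ chain of }\Gamma}\beta_K(1)\Bigg).
\]
\end{thm}

The sum runs over all stable graphs. Trees have no chains, so the restriction to compact type is \cite[Theorem 1]{CT}. For $n\ge7$ the theorem gives tautological relations on $\Mbar_{2,n}$.

\subsection{The question of Cavalieri and Tarasca}
The new factors cannot be traded for a symmetric choice of graphs.

\begin{thm}\label{thm:no}
Let $n=5$ or $n=6$. Let $\cG$ be any set with $G^{ct}_{2,n}\subseteq\cG\subseteq G_{2,n}$ that is invariant under permutations of the markings, or just under one $5$-cycle. Then $\sum_{\Gamma\in\cG}c(\Gamma)$ is not numerically equivalent to $[\Hyp_{2,n}]$.
\end{thm}

The obstruction is a congruence modulo $5$ for one intersection number. We make no claim about sets without symmetry. A similar congruence modulo $3$ shows that the statement of \cite[Theorem 2]{CT} needs a correction when $n=4$ (Remark \ref{rem:four}); our proofs do not use that theorem.

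\subsection{The formula in arbitrary genus}\label{sec:introgen}
Let $B$ be a component of the moduli stack of stable curves with an involution, whose general member is a smooth curve with a nontrivial involution. We allow marked pairs of conjugate points. Let $C\to B$ be the universal curve, and let $W\subset C$ be the closure of the fixed locus in the smooth fibers. Let $C[n]$ be the stack of these curves with $n$ further markings; if there are no marked pairs, it is $B\times_{\Mbar_g}\Mbar_{g,n}$. Write $W_i$ for the pull-back of $W$ by the $i$-th marking. Let $Z_n\subset C[n]$ be the closure of the locus of smooth curves on which all $n$ markings are fixed points.

Let $R_n$ be the set of graphs with $n$ legs and a \emph{root} vertex with the following properties. The root has no loops, the other vertices are at least trivalent, and deleting the root leaves disjoint trees, each joined to the root by one or two edges. The cycles through the root are called \emph{chains}, and \eqref{eq:beta} defines their factors.

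The root stands for a fiber of $C$, normalized at one node on $W$ for each chain. The other vertices stand for rational curves, and $\xi_\Gamma$ is the gluing map (\S\ref{sec:gluing}). The classes $W_i$ of the legs of one tree have a common pull-back under $\xi_\Gamma$. We call it $W_e$ or $W_K$ when $e$ is an edge, or $K$ the chain, of that tree. If $e$ is not on a chain, $\psi_e$ is the cotangent class at its end farther from the root.

\begin{thm}\label{thm:general}
For every $n$, the following holds in $A_*(C[n])$:
\[
[Z_n]=\sum_{\Gamma\in R_n}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg(\prod_{i=1}^nW_i\prod_{e\text{ not on a chain}}\frac1{\psi_e-W_e}\prod_{K\text{ chain}}\beta_K(W_K)\Bigg).
\]
\end{thm}

The fractions are expanded in powers of the $\psi$ classes. Negative powers of $W_e$ and $W_K$ cancel in the sum, so they may be dropped from each term.

For the stack $B=\overline{\mathcal H}_g$ of stable hyperelliptic curves, Edidin and Hu \cite{EdH} express $W$ through the cotangent class and boundary divisors. Theorem \ref{thm:general} then gives the class of any number of marked Weierstrass points on the stack of pointed hyperelliptic curves, in every genus. The theorem also covers bielliptic curves, whose classes in $\Mbar_{g,n}$ need not be tautological \cite{GP}. It is a formula relative to $B$, and it does not compute the class of $B$ in $\Mbar_g$.

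The proof starts from the recursion of \cite{ChT,CT}, which we establish by a local computation (\S\ref{sec:rec}). The local hypotheses survive normalization at a node, and this lets us solve the recursion in closed form (\S\S\ref{sec:prod}--\ref{sec:formula}). Theorem \ref{thm:no} is proved in \S\ref{sec:no}.

\section{Background and notation}

We work over $\mathbb C$, with rational Chow groups and fundamental classes of stacks.

\subsection{Stable graphs and decorations}\label{sec:graphs}
For $\Gamma\in G_{2,n}$, let $\xi_\Gamma\colon\Mbar_\Gamma\to\Mbar_{2,n}$ be the gluing map. The classes $\lambda,\delta_0,\delta_1$ are pulled back from $\Mbar_2$, and $\xi_\Gamma^*\lambda$ is the sum of the Hodge classes $\lambda$ of the vertices. The class $\omega_i$ is the pull-back of the cotangent class of $\Mbar_{2,\{i\}}$.

The set $E_1(\Gamma)$ consists of the edges that separate $\Gamma$ into two parts of genus $1$. The set $E_2(\Gamma)$ consists of the edges that cut off a rational tree. For $e\in E_2(\Gamma)$, the class $\psi_e$ is taken on the side of the tree, and $\omega_e:=\xi_\Gamma^*\omega_i$ for any leg $i$ of the tree.

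\subsection{Simple pairs}
Let $B$ be a smooth, pure-dimensional Deligne--Mumford stack of finite type. Let $C\to B$ be a family of proper nodal curves, possibly disconnected, with finitely many given disjoint sections in the smooth locus. Let $W\subset C$ be an effective Cartier divisor, finite over $B$ and disjoint from the given sections. We call $(C,W)$ a \emph{simple pair} if the following hold for each $b\in B$:
\begin{enumerate}
\item[(a)] $W\to B$ is \'etale at the points where $C_b$ is smooth;
\item[(b)] at each node of $C_b$ on $W$, \'etale locally $C=\{xy=\tau\}$ and $W=\{x=y\}$, for a function $\tau$ on $B$;
\item[(c)] the functions $\tau$ of these nodes are part of a system of local coordinates at $b$.
\end{enumerate}

\begin{lem}\label{lem:inv}
The pairs $(C,W)$ of \S\ref{sec:introgen} are simple.
\end{lem}

\begin{proof}
The deformation space of a curve with an involution $\iota$ is the fixed locus of $\iota$ in the deformation space of the curve. Hence $B$ is smooth. Where $C\to B$ is smooth, the fixed locus of $\iota$ is smooth over $B$. It contains no open subset of $C$, so it is \'etale over $B$. This gives (a), and shows that $\iota$ fixes no component of a fiber pointwise.

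Now linearize $\iota$ at a fixed node $xy=\tau$. If $\iota$ preserves the branches, it acts by $(x,y)\mapsto(-x,-y)$. All nearby fixed points are then nodes, so $W$ misses this point. If $\iota$ exchanges the branches, it acts by $(x,y)\mapsto(y,x)$, which gives (b). The functions $\tau$ of the nodes of the second kind are invariant coordinates on the deformation space of the curve. They therefore remain independent on the fixed locus, which gives (c).
\end{proof}

For a finite set $I$, let $C[I]$ be the stack obtained by adding markings indexed by $I$ with Knudsen's stabilization \cite{Kn}. A point of $C[I]$ is a pointed nodal curve with a map to a fiber of $C$ that contracts rational trees, each contracted component having at least three special points. Thus $C[\varnothing]=B$, and for $n\notin I$ the forgetful map
\[
\pi\colon C[I\cup n]\to C[I]
\]
is the universal curve. We write $\pi$ for every map that forgets the marking $n$.

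If $i$ is a marking or a given section, $D_{in}\subset C[I\cup n]$ denotes the corresponding section of $\pi$. Let $\rho_i\colon C[I]\to C$ remember the $i$-th marking, and put $V_i:=\rho_i^*V$ for a divisor $V$ on $C$. Let $Z_I\subset C[I]$ be the closure of the locus where nothing is contracted and all markings lie on $W$. We will prove Theorem \ref{thm:general} for every simple pair, with $Z_n=Z_{\{1,\dots,n\}}$.

\subsection{Normalization and gluing}\label{sec:gluing}
For a finite set $\cS$, let $B_\cS$ parametrize points $b\in B$ together with distinct nodes of $C_b$ on $W$, indexed by $\cS$, and an ordering of the branches at each of them. By (c), it is smooth of dimension $\dim B-|\cS|$. Normalizing these nodes gives a family $C_\cS\to B_\cS$ with new sections $q_S^\pm$ for $S\in\cS$, and a map $\nu\colon C_\cS\to C$. The function $x-y$ is a coordinate on each branch, so
\begin{equation}\label{eq:nu}
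\nu^*W=W_\cS+\sum_{S\in\cS}(q_S^++q_S^-),
\end{equation}
where $W_\cS$ is disjoint from the new sections. Thus $(C_\cS,W_\cS)$ is again a simple pair. Let $w_S$ be the pull-back of the class $W$ to $B_\cS$ along the node indexed by $S$.

For a nonempty set $S$, put $M_S:=\Mbar_{0,S\cup\{+,-\}}$. Suppose that $\cS$ is a collection of disjoint nonempty subsets of $I$, and let $I_\cS$ be the complement of their union. Attaching the points $\pm$ to $q_S^\pm$ defines a finite map
\[
\xi_\cS\colon C_\cS[I_\cS]\times\prod_{S\in\cS}M_S\longrightarrow C[I],
\]
and $\xi_\cS^*W_i=w_S$ for $i\in S$.

For $\Gamma\in R_n$, the map $\xi_\Gamma$ is defined in the same way after orienting the chains. Its source is $C_\cS[J]$ times the genus $0$ moduli spaces of the non-root vertices. Here $\cS$ is the set of chains, and $J$ consists of the legs and half-edges at the root that are not on a chain.

The universal curve over the source of a gluing map is the union of the universal curves of the factors. Hence $\pi^*$ of a glued class is a sum of glued classes, one for each factor that can receive the new marking.

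\section{A recursion for marked fixed points}\label{sec:rec}

Let $p_S\in A_0(M_S)$ be the class of a point if $|S|\in\{1,2\}$, and zero if $|S|\ge3$. Let $Z'$ denote the loci $Z$ of the simple pair obtained by normalizing one node. In genus $2$, the next statement is \cite[Proposition 1]{CT}, proved earlier in \cite{ChT} for up to three points.

\begin{prop}\label{prop:rec}
For every simple pair,
\[
\Big(W_n-\sum_{i\in I}D_{in}\Big)\cdot\pi^*[Z_I]=[Z_{I\cup n}]+\frac12\sum_{\varnothing\ne S\subseteq I}\xi_{\{S\cup n\}*}\big([Z'_{I\smallsetminus S}]\times\pi^*p_S\big).
\]
Moreover, at any point of $Z_I$, at most two markings lie over the same node of the fiber of $C$.
\end{prop}

\begin{proof}
We prove an equality of cycles, so we may work \'etale locally near a point $b\in B$. There $W$ is a disjoint union of sections and of double covers $\{x^2=\tau\}$, one for each node of $C_b$ on $W$. Accordingly, $Z_I$ is a disjoint union of pieces. They are indexed by the ways to distribute the markings with at most one on each section and at most two on each double cover. This proves the last assertion.

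Fix a piece, and let $\tau_1,\dots,\tau_r$ be the parameters of the nodes that receive markings. The cover $B'=\{\sigma_k^2=\tau_k\text{ for all }k\}$ of $B$ is smooth by (c). Over $B'$, the first marking at the $k$-th node is $(x,y)=(\sigma_k,\sigma_k)$. The second, if there is one, is $(-\sigma_k,-\sigma_k)$.

Blow up the ideal $(x,\sigma_k)$ in $\{xy=\sigma_k^2\}$. Over $\sigma_k=0$, this inserts a family $E_k$ of smooth rational curves with coordinate $z=x/\sigma_k=\sigma_k/y$. They meet the rest of the fiber at $z=0,\infty$. The first marking meets them at $z=1$, and the second at $z=-1$. The resulting family is stable, so it defines a map $B'\to C[I]$. This is a closed embedding, because $\sigma_k$ is a coordinate of a marked point. Its image is the chosen piece.

Now consider $W_n$ on the universal curve over $B'$. Since
\[
x-y=\sigma_k(z-z^{-1}),
\]
it contains each $E_k$ with multiplicity one. Its other components are horizontal and generically reduced, because $W\to B$ is flat and generically \'etale. They are the sections $D_{in}$ and the components of $Z_{I\cup n}$.

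It remains to identify the $E_k$ globally. Take all the divisors $\{\sigma_k=0\}\subset Z_I$ whose node receives exactly the markings in $S$. By the same local description for the normalized pair, their union is the image of $Z'_{I\smallsetminus S}$ times one point of $M_S$. That point is $(0,\infty,1)$ or $(0,\infty,1,-1)$. It is unchanged when the two branches are exchanged, as one sees from $z\mapsto1/z$. The map onto the union therefore has degree $2$. Passing to the curves $E_k$ gives the last term of the formula.
\end{proof}

\section{Products of divisors and rational tails}\label{sec:prod}

We will use the comparison $\psi_h^a=\pi^*\psi_h^a+D_{hn}\,\pi^*\psi_h^{a-1}$ on moduli spaces of rational curves. For a variable $w$, it reads
\begin{equation}\label{eq:psi}
\frac1{\psi_h-w}=\Big(1+\frac{D_{hn}}w\Big)\,\pi^*\frac1{\psi_h-w}.
\end{equation}

Let $V$ be a Cartier divisor on $C$, and let $A$ be a subset of the given sections. Order $I$, and define
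\[
F_I(V,A):=\prod_{i\in I}\Big(V_i-\sum_{q\in A}D_{qi}-\sum_{j<i}D_{ji}\Big)\cap\big[C[I]\big],
\]
where the $i$-th factor is pulled back from $C[\{j:j\le i\}]$.

Let $T_{I,A}$ be the set of rooted trees with legs $I\cup A$ in which the non-root vertices are at least trivalent, and each component of the complement of the root has at most one leg from $A$. In the gluing map, a component with the leg $q\in A$ is attached at the section $q$. The classes $\psi_e$ and $V_e$ are defined as in \S\ref{sec:introgen}.

The edge factor below is that of \cite{CT}; see also \cite{GT}. We need the version with sections, and give a direct proof.

\begin{prop}\label{prop:tails}
We have
\[
F_I(V,A)=\sum_{\Gamma\in T_{I,A}}\xi_{\Gamma*}\Bigg(\prod_{i\in I}V_i\prod_{e}\frac1{\psi_e-V_e}\Bigg).
\]
In particular, $F_I(V,A)$ does not depend on the order of $I$.
\end{prop}

\begin{proof}
Consider a component of the complement of the root, with $l$ legs from $I$ and $d$ edges, counting the edge to the root. Its moduli space has dimension at most $l-d$. So no nonzero term has a negative power of $V_e$.

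The formula is clear for $I=\varnothing$. Assume it for $I$, pull back the term of $\Gamma$ by $\pi$, and multiply by the new factor of $F_{I\cup n}$. We get one summand for each vertex $v$ that can receive the leg $n$. On this summand the new factor is $V_n-\sum D_{in}$, where $i$ runs over the legs of $\Gamma$ at $v$.

A new trivalent vertex carrying the leg $n$, together with its edge towards the root, contributes $w/(0-w)=-1$ to the claimed formula, where $w=V_n$. Hence $-D_{in}$ gives the term of the tree in which $n$ is attached to the middle of the leg $i$.

If $v$ is the root, then $V_n$ gives the term with $n$ at the root. Otherwise, let $e$ be the edge from $v$ towards the root, and put $w=V_e=V_n$. By \eqref{eq:psi},
\[
w\,\pi^*\frac1{\psi_e-w}=\frac w{\psi_e-w}-D_{en}\,\pi^*\frac1{\psi_e-w}.
\]
These two summands give the terms with $n$ attached to $v$ and to the middle of $e$. Every tree in $T_{I\cup n,A}$ has now been obtained exactly once.
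\end{proof}

\begin{lem}\label{lem:shift}
If $(C,W)$ is a simple pair and $V=W+\sum_{q\in A}q$, then $F_I(V,A)=F_I(W,\varnothing)$.
\end{lem}

\begin{proof}
Let $Y_I=\bigcap_{i\in I}\rho_i^{-1}(W)$. Over $Y_I$, the support of $W_n-\sum_{i\in I}D_{in}$ lies in $Y_{I\cup n}$. By induction, $F_I(W,\varnothing)$ is represented by a cycle on $Y_I$. Since $W$ is disjoint from $q$, no component is contracted to $q$ over a neighborhood of $Y_I$. There we have $\rho_n^*q=D_{qn}$, so the next factors of the two products agree. The lemma follows by induction.
\end{proof}

\section{An identity on moduli spaces of rational curves}\label{sec:rational}

For a nonempty ordered set $S$, define elements of $A^*(M_S)[w,w^{-1}]$ by
\[
f_S:=\prod_{i\in S}\Big(w-\sum_{j\in S,\ j<i}D_{ji}\Big),\qquad
Q_S(w):=\frac{f_S}{(\psi_+-w)(\psi_--w)}-\frac{p_S}w .
\]

\begin{lem}\label{lem:Qrec}
We have $Q_S=0$ if $|S|=1$, and
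\begin{equation}\label{eq:Qrec}
Q_{S\cup n}=\Big(w-\sum_{i\in S}D_{in}+D_{+n}+D_{-n}\Big)\,\pi^*Q_S+\pi^*p_S .
\end{equation}
In particular, $Q_S$ is a polynomial in $w$.
\end{lem}

\begin{proof}
If $|S|=1$, then $Q_S=w/w^2-1/w=0$. Let $L$ be the factor in parentheses in \eqref{eq:Qrec}. The sections of $\pi$ are disjoint, so
\[
L=\Big(w-\sum_{i\in S}D_{in}\Big)\Big(1+\frac{D_{+n}}w\Big)\Big(1+\frac{D_{-n}}w\Big).
\]
By \eqref{eq:psi}, the operator $L\,\pi^*$ sends the first summand of $Q_S$ to the first summand of $Q_{S\cup n}$. The divisor $L-w$ has degree $2-|S|$ on the fibers of $\pi$. Hence $(L-w)\,\pi^*p_S=p_{S\cup n}$, that is,
\[
L\,\pi^*(p_S/w)=\pi^*p_S+p_{S\cup n}/w.
\]
Subtracting gives \eqref{eq:Qrec}.
\end{proof}

\begin{lem}\label{lem:Qtrees}
Let $T$ run over the stable trees with legs $S\cup\{+,-\}$ in which $+$ and $-$ lie on the same vertex $v_T$, regarded as the root. Then
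\[
Q_S(w)=\sum_T m(v_T)\,\xi_{T*}\Bigg(\frac{w^{|S|}}{(\psi_+-w)(\psi_--w)}\prod_e\frac1{\psi_e-w}\Bigg).
\]
Here $m(v_T)$ is defined as in \eqref{eq:beta}, with $\pm$ regarded as the two half-edges of a chain.
\end{lem}

\begin{proof}
The induction in the proof of Proposition \ref{prop:tails}, started at $\Mbar_{0,3}$, gives
\[
f_S=w^{|S|}\sum_T\xi_{T*}\prod_e\frac1{\psi_e-w}.
\]
It remains to subtract $p_S/w$. If $|S|=1$, this removes the only tree. If $|S|=2$, the tree with two vertices already contributes $-p_S/w$, so its weight becomes $2$. If $|S|\geq3$, nothing changes.
\end{proof}

\section{The formula on all stable curves}\label{sec:formula}

In this section $\cS$ runs over the collections of disjoint nonempty subsets of $I$. Let $Z^\cS$ and $F^\cS$ be the classes $[Z_{I_\cS}]$ and $F_{I_\cS}(W_\cS,\varnothing)$ of the simple pair $(C_\cS,W_\cS)$.

\begin{prop}\label{prop:inversion}
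For every simple pair,
\begin{align}
F_I(W,\varnothing)&=\sum_\cS\Big(\frac12\Big)^{|\cS|}\,\xi_{\cS*}\Big(Z^\cS\cdot\prod_{S\in\cS}Q_S(w_S)\Big),\label{eq:FZ}\\
[Z_I]&=\sum_\cS\Big(-\frac12\Big)^{|\cS|}\,\xi_{\cS*}\Big(F^\cS\cdot\prod_{S\in\cS}Q_S(w_S)\Big).\label{eq:ZF}
\end{align}
\end{prop}

\begin{proof}
We prove \eqref{eq:FZ} by induction, the case $I=\varnothing$ being clear. Pull back the term of $\cS$ by $\pi$, and multiply by $W_n-\sum_{i\in I}D_{in}$. There are two kinds of summands.

Suppose first that the new marking lies on the rational curve indexed by $S\in\cS$. Then $Q_S$ is replaced by $(w_S-\sum_{i\in S}D_{in})\,\pi^*Q_S$.

Suppose next that it lies on the universal curve of $C_\cS[I_\cS]$. Over a neighborhood of $Z_{I_\cS}$, no component is contracted to a section $q_S^\pm$. By \eqref{eq:nu}, our divisor restricts there to
\[
\Big((W_\cS)_n-\sum_{i\in I_\cS}D_{in}\Big)+\sum_{S\in\cS}\big(D_{q_S^+n}+D_{q_S^-n}\big).
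\]
The divisor $D_{q_S^\pm n}$ inserts a three-pointed rational component next to the rational curve indexed by $S$. After gluing, this amounts to replacing $Q_S$ by $D_{\pm n}\,\pi^*Q_S$. To the first parenthesis we apply Proposition \ref{prop:rec} for the pair $(C_\cS,W_\cS)$. It yields $[Z_{I_\cS\cup n}]$ and, for each nonempty $S\subseteq I_\cS$, a further node with the class $\frac12\pi^*p_S$.

Now collect the terms belonging to a collection $\cS'$ of subsets of $I\cup n$. If no member of $\cS'$ contains $n$, we have obtained the required term directly. If $\{n\}\in\cS'$, we have obtained nothing, and $Q_{\{n\}}=0$. Finally, suppose that $S\cup n\in\cS'$ with $S\neq\varnothing$. The collection with $S$ in place of $S\cup n$ supplies the first summand of \eqref{eq:Qrec}. The collection $\cS'\smallsetminus\{S\cup n\}$ supplies the second. Both come with coefficient $2^{-|\cS'|}$. This proves \eqref{eq:FZ}.

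To prove \eqref{eq:ZF}, expand each $F^\cS$ on its right-hand side by \eqref{eq:FZ} for the pair $(C_\cS,W_\cS)$. Normalizing or gluing in two steps gives the same result as doing so at once. Hence the term of \eqref{eq:FZ} indexed by a collection $\cS'$ appears with coefficient $\sum_{\cS\subseteq\cS'}(-1)^{|\cS|}$. This is zero unless $\cS'=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:nu} and Lemma \ref{lem:shift}, we have $F^\cS=F_{I_\cS}(\nu^*W,A)$, where $A$ is the set of all the $q_S^\pm$. In \eqref{eq:ZF}, expand this class by Proposition \ref{prop:tails}, and expand each $Q_S$ by Lemma \ref{lem:Qtrees}.

For each $S\in\cS$ we get three trees: the one attached at $q_S^-$, the tree $T$ from $Q_S$, and the one attached at $q_S^+$. The first and the last may be absent. They glue to a single tree containing an oriented chain $v_1,\dots,v_k$, with a distinguished vertex $v_s=v_T$. Conversely, cutting such a chain on both sides of $v_s$ recovers the three trees.

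On all three trees, the class $W$ restricts to $w_S$. A vertex $v_j$ with $j<s$ contributes $1/(\psi_j^--w_S)$, and one with $j>s$ contributes $1/(\psi_j^+-w_S)$. The vertex $v_s$ contributes both factors, with weight $m(v_s)$. Summing over $s$ and including the sign in \eqref{eq:ZF} gives $\beta_K(w_S)$. The legs and the other edges have the factors stated in the theorem. Negative powers of $w_S$ cancel because $Q_S$ is a polynomial.

Finally, if $\Gamma$ has $r$ chains, then $\Aut\Gamma$ acts freely on the $2^r$ ways to orient them. So the coefficient $2^{-r}$ on oriented graphs becomes $1/|\Aut\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus2}]
Take $B=\Mbar_2$ with the hyperelliptic involution, so that $Z_n=\Hyp_{2,n}$. By \cite[Theorem 2.2]{EH},
\[
W_i=3\omega_i-u,\qquad\text{where } u:=\lambda+\delta_1.
\]
In Theorem \ref{thm:general}, replace each $W_i$ by $3\omega_i+\eta$, where $\eta$ is a variable of degree one. This gives a homogeneous polynomial $H(\eta)$ of degree $n$, with $H(-u)=[\Hyp_{2,n}]$. Thus $[\Hyp_{2,n}]$ is the degree $n$ part of
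\[
H(1)\sum_{j\geq0}(-u)^j=H(1)\sum_{j\ge0}j!\,\big[e^{-tu}\big]_{t^j}.
\]

We first identify $H(1)$. The dualizing sheaf is trivial along a node with ordered branches, so $\omega_i=0$ for the legs lying over such a node. Hence each chain has the factor $\beta_K(1)$. In genus $2$, the nodes on $W$ are exactly the nonseparating ones. So $B_\cS$ is the disjoint union of the spaces $\Mbar_{\Gamma_0}$, where $\Gamma_0$ runs over the graphs in $G_{2,0}$ whose edges are nonseparating, oriented and labelled by $\cS$. The components of $C_\cS[J]$ are obtained by distributing $J$ among the vertices of $\Gamma_0$. Counting orientations as in the previous proof, we find
\[
H(1)=\sum_{\substack{\Gamma\in G_{2,n}\\E_1(\Gamma)=\varnothing}}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigg(\prod_{i}(1+3\omega_i)\prod_{e\in E_2(\Gamma)}\frac1{\psi_e-(1+3\omega_e)}\prod_K\beta_K(1)\Bigg).
\]
Here we have added the graphs that have a chain without inner vertices, since they contribute zero.

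For each $\Gamma$ in this sum, $\xi_\Gamma^*\delta_1$ is the sum of the boundary divisors of $\Mbar_\Gamma$ that create an edge in $E_1$. We apply the formula for the exponential of a boundary divisor (\cite{JPPZ}; see \cite[\S3]{CT}). It writes $e^{-t\delta_1}$ as a sum over all degenerations by such edges, weighted by their automorphisms, with the factor $(1-e^{t(\psi_h+\psi_{h'})})/(\psi_h+\psi_{h'})$ on each new edge. These degenerations do not affect the rational tails or the inner vertices of the chains. Every graph in $G_{2,n}$ arises from a unique $\Gamma$, namely the one obtained by contracting its edges in $E_1$. This gives the stated formula.
\end{proof}

The terms without chains come from $\cS=\varnothing$. The proof therefore also shows that, on all of $\Mbar_{2,n}$,
\begin{equation}\label{eq:ct}
\sum_{\Gamma\in G^{ct}_{2,n}}c(\Gamma)=F_n:=\prod_{i=1}^n\Big(W_i-\sum_{j<i}D_{ji}\Big).
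\end{equation}

\section{The obstruction for five and six points}\label{sec:no}

Let $P=\{1,\dots,5\}$; we may assume that the $5$-cycle permutes $P$. Let $J$ be the set of remaining markings, so that $J=\varnothing$ if $n=5$ and $J=\{a\}$ if $n=6$.

\subsection{A test class}
Put $N:=\Mbar_{1,J\cup\{+,-\}}$. Gluing along the points $\pm$ gives maps
\[
\varphi\colon N\times M_P\to\Mbar_{2,n},\qquad \varphi_0\colon N=N\times M_{\{b\}}\to\Mbar_{2,J\cup b}.
\]
For classes of degree $n$ and $n-4$ respectively, define
\[
\ell(\alpha):=24\int\lambda\,\varphi^*\alpha,\qquad \ell_0(\alpha):=24\int\lambda\,\varphi_0^*\alpha .
\]
On the image of $\varphi$, five markings lie over one node. By Proposition \ref{prop:rec}, this image is disjoint from $\Hyp_{2,n}$. Hence
\begin{equation}\label{eq:zero}
\ell\big([\Hyp_{2,n}]\big)=0.
\end{equation}
On $\Mbar_{1,2}$, the class $\delta_1$ pulls back to the divisor of curves with a rational tail. Together with the relation $10\lambda=\delta_0+2\delta_1$ on $\Mbar_2$ \cite{Mu}, this gives
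\begin{equation}\label{eq:numbers}
\lambda^2=0,\qquad 24\int\lambda\delta_1=1,\qquad 24\int\lambda\delta_0=-2\qquad\text{on }\Mbar_{1,2}.
\end{equation}
If $n=6$, the class $\omega_a$ has degree $2$ on the fibers of $N\to\Mbar_{1,2}$. All congruences below are taken in the ring $\mathbb Z_{(5)}$.

\begin{lem}\label{lem:ellF}
For $n=5$ and $n=6$, we have $\ell(F_n)\equiv1\pmod5$.
\end{lem}

\begin{proof}
For $n=5$, the class $\varphi^*F_5$ is $f_P$ evaluated at $w=-u$. Forgetting the markings $5,4,3,2$ in turn shows that its push-forward to $N$ is $(-4)(-3)(-2)(-1)(-u)$. Thus $\ell(F_5)=-24$ by \eqref{eq:numbers}. For $n=6$, the divisors $D_{ia}$ miss the image of $\varphi$. So the last factor of $F_6$ restricts to $W_a$, which has fiber degree $6$. Thus $\ell(F_6)=-144$.
\end{proof}

\subsection{Reduction modulo $5$}
For a stable graph $\Delta$ of genus $2$ with legs $J\cup b$, let $\Delta^+\in G_{2,n}$ be obtained by attaching at $b$ a rational vertex with legs $P$.

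\begin{lem}\label{lem:mod5}
If $\cG'\subseteq G_{2,n}$ is invariant under the $5$-cycle, then
\[
\sum_{\Gamma\in\cG'}\ell(c(\Gamma))\equiv-\sum_{\Delta\,:\,\Delta^+\in\cG'}\ell_0(c(\Delta))\pmod5 .
\]
\end{lem}

\begin{proof}
We use the intersection formula for boundary strata \cite[Appendix A]{GP}. It expresses $\ell(c(\Gamma))$ as a sum over graphs $\Gamma'$ with contractions to $\Gamma$ and to the two-vertex graph of $\varphi$, such that no edge is contracted by both. Up to sign, the factor $24$, and automorphism factors, a summand is the integral over $\Mbar_{\Gamma'}$ of
\[
\lambda\,\Omega_\Gamma\prod(-\psi_h-\psi_{h'}).
\]
The product runs over the edges that survive in both graphs, so it has at most two factors.

Every summand lies in $\mathbb Z_{(5)}$. Indeed, $\Omega_\Gamma$ has integer coefficients, and the vertices of $\Gamma'$ have genus at most $1$. Stable pointed curves of genus at most $1$ and stable graphs of genus $2$ have automorphism groups of order prime to $5$.

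The preimage in $\Gamma'$ of the rational vertex of $\varphi$ is a stable tree $T$ with legs $P\cup\{+,-\}$. The $5$-cycle permutes the summands and preserves their values. Modulo $5$, we may therefore keep only those for which $T$ is fixed. Since $T$ has at most four edges, each edge of a fixed tree is fixed, and so it separates $P$ from $\{+,-\}$. This leaves two cases.

Suppose that $T$ has no edge. Then $M_P$ is a factor of $\Mbar_{\Gamma'}$, of dimension $4$. The classes $\lambda$ and $\omega_i$ are pulled back from the other factors. So are the $\psi$ classes in $\Omega_\Gamma$, because they lie on separating edges. The integrand thus has degree at most $2$ along $M_P$, and the summand is zero.

Suppose that $T$ has one edge. This edge must survive in $\Gamma$, so $\Gamma=\Delta^+$ for some $\Delta$. Conversely, every summand for $\Delta^+$ has this tree $T$. The divisor $\Mbar_{2,J\cup b}\times\Mbar_{0,6}$ meets $\varphi$ transversally in $N\times\Mbar_{0,6}$, and
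\[
\Omega_{\Delta^+}=\Omega_\Delta\cdot\frac{(1+3\omega_b)^4}{\psi-(1+3\omega_b)}.
\]
Since $\int_{\Mbar_{0,6}}\psi^3=1$, the last factor integrates to $-1$ over $\Mbar_{0,6}$. Hence $\ell(c(\Delta^+))=-\ell_0(c(\Delta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that the two classes are numerically equivalent. Combine \eqref{eq:ct}, \eqref{eq:zero}, Lemma \ref{lem:ellF}, and Lemma \ref{lem:mod5} for $\cG'=\cG\smallsetminus G^{ct}_{2,n}$. We get
\begin{equation}\label{eq:target}
\sum_{\Delta\,:\,\Delta^+\in\cG'}\ell_0(c(\Delta))\equiv1\pmod5 .
\end{equation}
Only graphs $\Delta$ with $h^1(\Delta)>0$ and at most $n-4$ edges can contribute.

If $n=5$, the only such graph is a vertex with one loop. It has $c(\Delta)=-\delta_0$, so $\ell_0(c(\Delta))=2$. The sum in \eqref{eq:target} is then $0$ or $2$, a contradiction.

If $n=6$, the graphs are as follows.
\begin{enumerate}
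\item \emph{One loop.} Here $c(\Delta)=-\delta_0(3\omega_a+3\omega_b-\lambda)$. Since $\varphi_0^*\omega_b=0$, \eqref{eq:numbers} gives the value $12$.
\item \emph{Two loops.} The class $\lambda$ vanishes on this stratum, so the value is $0$.
\item \emph{A loop and a rational tail with legs $a,b$.} This stratum misses the image of $\varphi_0$, so the value is $0$.
\item \emph{A loop and an edge in $E_1$.} Let $\lambda',\lambda''$ be the Hodge classes of the two sides of the corresponding separating divisor, with the loop on the first side. Then $c(\Delta)$ is a multiple of the push-forward of $\lambda'$. We have $\lambda\lambda'=\lambda'\lambda''=\lambda_2$, and $\varphi_0^*\lambda_2=0$. So the value is $0$.
\item \emph{A genus $1$ vertex joined by two edges to a rational vertex with legs $S\subseteq\{a,b\}$.} Here $c(\Delta)=-\Theta_S$, where $\Theta_S$ is the class of the stratum. Modulo a class on which $\lambda$ vanishes, the intersection formula gives
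\begin{align*}
\varphi_0^*\Theta_{b}&=\psi_+\psi_-,\\
\varphi_0^*\Theta_{ab}&=-\psi_-D_{+a}-\psi_+D_{-a},\\
\varphi_0^*\Theta_{a}&=-\psi_+D_{+a}-\psi_-D_{-a}=0.
\end{align*}
On $\Mbar_{1,3}$ we have $24\int\lambda\psi_+\psi_-=2$ and $24\int\lambda\psi_\mp D_{\pm a}=1$. The three values are therefore $-2$, $2$ and $0$.
\end{enumerate}
Hence the sum in \eqref{eq:target} is the sum of a subset of $\{12,2,-2\}$. It equals $-2$, $0$, $2$, $10$, $12$ or $14$, and none of these is congruent to $1$ modulo $5$.
\end{proof}

\begin{rem}
Theorem \ref{thm:genus2} avoids this obstruction because $\beta_K$ places $\psi$ classes on nonseparating edges. The summands in which $T$ has no edge then survive. For $n=5$ they add up to
\[
-24\int\lambda\,\frac{(u+\psi_+)(u+\psi_-)}{(1+u)(1-\psi_+)(1-\psi_-)}=-(30-14)=-16,
\]
where $\psi_\pm$ are taken on $M_P$. As required, $\ell(F_5)-16=-40$ is divisible by $5$.
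\end{rem}

\begin{rem}\label{rem:four}
Let $\Gamma_1\in G_{2,4}$ be the following graph. A genus $1$ vertex with leg $4$ is joined by two edges to a trivalent rational vertex, whose third edge $e$ leads to a rational vertex with legs $1,2,3$. The set $\widetilde G_{2,4}$ of \cite{CT} is symmetric, contains $G^{ct}_{2,4}$ and $\Gamma_1$, and has no graph with a loop. We show that the sum of the $c(\Gamma)$ over any such set differs from $[\Hyp_{2,4}]$.

Push forward to $\Mbar_{2,1}$ by $\rho_4$. Both $[\Hyp_{2,4}]$ and $F_4$ give $5\cdot4\cdot3\,W$. If $h^1(\Gamma)>0$, then $c(\Gamma)$ gives an integer multiple of $\delta_0$. This multiple is zero unless forgetting $1,2,3$ turns $\Gamma$ into a vertex with one loop. Among the loopless graphs with this property, only $\Gamma_1$ and its contraction $\Gamma_1/e$ are fixed by the cycle $(123)$. The class $c(\Gamma_1/e)$ pushes forward to zero. The class $c(\Gamma_1)$ pushes forward to $\delta_0$, through the term linear in $\psi_e$. So the difference pushes forward to $(1+3k)\delta_0\ne0$ for some integer $k$.
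\end{rem}

\end{document}
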